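\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\def\pr{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\lam{\lambda}
\def\1{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title{On freezing in the hard sphere model in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hard sphere liquid in high dimensions is predicted to have entropy $-2^{d-1}\alpha$ per sphere at density $\alpha$, until it either crystallizes or reaches an ideal glass transition at $\alpha\sim d\log d\cdot2^{-d}$. We prove that it never reaches the glass transition in equilibrium: the formula cannot hold beyond half of that density. The reason is that sphere packings of $\R^d$ have entropy at least $-(\frac12+o_d(1))d\log d$ at all densities up to $\Omega(d^2\cdot2^{-d})$. We also show that at the top of this range, revealing a vanishing fraction of the spheres of a random packing imposes solid-like order on the rest. Finally, we prove that the hard sphere model on a suitable periodic subset of $\R^d$ has a phase transition at fugacity $(2-\eps)^{-d/2}$, which determines the exponential order of the threshold for uniqueness on all regions up to a constant in the exponent. Whether there is a phase transition on all of $\R^d$ remains open.
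\end{abstract}

\maketitle

\section{Dense packings and the hard sphere liquid}

Let $\theta(d)$ be the maximum density of a packing of $\R^d$ by equal spheres. Jenssen, Joos, and Perkins~\cite{JJP} used the \emph{hard sphere model}, a random sphere packing from statistical physics, to show that packings of density $\Theta(d\cdot2^{-d})$ are plentiful. Much denser packings have been found since. Campos, Jenssen, Michelen, and Sahasrabudhe~\cite{CJMS} reached density $(\frac12-o_d(1))d\log d\cdot2^{-d}$, and Klartag~\cite{Klartag} found lattice packings of density $\Omega(d^2\cdot2^{-d})$. A further factor $\log\log d$ was gained by Abuya, Gargava, and Zhao~\cite{AGZ} in infinitely many dimensions, and by Gargava, Gr\"obner, and Simkin~\cite{GGS} in all large dimensions. The best upper bounds are exponentially larger; see~\cite{Zubrilina}.

These results say that dense packings exist, but not what a typical packing of a given density looks like. Here physicists have a detailed prediction~\cite{FP,PZ}. At low density a random packing is a \emph{liquid}, whose entropy is given by a simple formula. If nothing intervenes, the liquid ends in an \emph{ideal glass transition} at the Kauzmann density
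\[
\alpha_K\sim d\log d\cdot2^{-d}\,.
\]
The prediction sets aside the possibility that the system crystallizes first, and in~\cite{JJP} the formula is quoted as a conjecture up to the earlier of the two transitions. Numerical work on the stability of crystals covers dimensions up to $10$~\cite{CGHM}.

On the rigorous side, G\"obel, Jenssen, Michelen, Pappik, Perkins, and Schiller~\cite{GJMPPS} proved that the model has no phase transition up to density $\Theta(d\cdot2^{-d})$, and their result holds on every subregion of $\R^d$. Bowen, Michelen, and Perkins~\cite{BMP} proved that there is a phase transition in the hyperbolic plane.

Here we show that the liquid does not survive to the glass transition. Small random perturbations of one dense lattice already outnumber the predicted liquid at density $(\frac12+\eps)\alpha_K$, once the two are allowed to coexist. The proof adds to Klartag's construction a bound on the number of nearly shortest vectors. This bound halves the entropy cost in the classical cell model, and the factor $2$ is exactly what decides the competition. We then show that the equilibrium state at higher density is ordered, and that on subregions of $\R^d$ a phase transition occurs at a fugacity of the same exponential order as the bound of~\cite{GJMPPS}.

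These results fall short of the two main open problems in the area. We do not improve the lower bound on $\theta(d)$, and we do not prove that the model on all of $\R^d$ has a phase transition for any fixed $d$. Our results on the whole space are asymptotic in $d$, and they do not show that the equilibrium state is a lattice.

In Section~\ref{sec:model} we define the model and state our results. In Section~\ref{sec:lattice} we construct the lattice, and in Section~\ref{sec:entropy} we use it to bound the entropy and the density. In Section~\ref{sec:pinning} we prove the result on order, and in Section~\ref{sec:transition} the phase transition.

Logarithms are natural, $|x|$ is the Euclidean norm, and $\omega_d$ is the volume of the unit ball of $\R^d$. We assume throughout that $d$ is sufficiently large.

\section{The hard sphere model}\label{sec:model}

We use the notation of~\cite{JJP}. Spheres have volume $1$ and radius $r_d$, and a \emph{packing} is a set of centers at pairwise distance more than $2r_d$. For a bounded measurable set $S\subset\R^d$, let $\hat Z_S(k)$ be the volume of the set of unordered $k$-tuples in $S$ that form a packing, and let
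\[
Z_S(\lam)=\sum_{k\ge0}\lam^k\hat Z_S(k)\,.
\]
The \emph{hard sphere model} on $S$ at fugacity $\lam$ is a Poisson process of intensity $\lam$ on $S$ conditioned to be a packing. Its expected number of centers per unit volume is
\begin{equation}\label{eq:density}
\alpha_S(\lam)=\frac{\lam}{\vol(S)}(\log Z_S(\lam))'\,.
\end{equation}
With $B_n$ the ball of volume $n$ and $k=\lfloor\alpha n\rfloor$, the \emph{entropy density} at density $\alpha\in(0,\theta(d))$ is
\[
f_d(\alpha)=\lim_{n\to\infty}\frac1k\log\frac{\hat Z_{B_n}(k)}{n^k/k!}\,.
\]
We need four standard facts. The function $\alpha_S(\lam)$ is increasing, $\log Z_S(\lam)\le\lam\vol(S)$, and $f_d$ is non-increasing; see~\cite{JJP}. Also $\alpha f_d(\alpha)-\alpha\log\alpha$ is concave in $\alpha$; see~\cite[Chapter 3]{Ruelle}.

The \emph{liquid formula}~\cite{FP,PZ} is
\begin{equation}\label{eq:liquid}
f_d(\alpha)=-(1+o_d(1))\,2^{d-1}\alpha\,.
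\end{equation}
When $2^d\lam$ is exponentially large, the corresponding prediction for the expected density is $(1+o_d(1))\log(2^d\lam)\cdot2^{-d}$.

Our main result is a lower bound on the entropy that holds up to Klartag's density. For $1\le\gamma\le\log d$ put
\[
\alpha_\gamma=c_1e^{-\gamma}d^2\cdot2^{-d}\,,
\]
where $c_1>0$ is an absolute constant fixed in Section~\ref{sec:entropy}.

\begin{theorem}\label{thm:entropy}
For all $1\le\gamma\le\log d$ and $0<\alpha\le\alpha_\gamma$,
\[
f_d(\alpha)\ge-\frac d2\log\frac{16\,d\log d}{\gamma^2}\,.
\]
In particular, $f_d(\alpha)\ge-(\frac12+o_d(1))d\log d$ for all $\alpha\le\alpha_1=\Theta(d^2\cdot2^{-d})$.
\end{theorem}

By concavity, this bound has consequences far below $\alpha_1$.

\begin{cor}\label{cor:liquid}
Fix $x>\frac12$. There is no infinite sequence of dimensions along which \eqref{eq:liquid} holds both at $\alpha=\frac12d\log d\cdot2^{-d}$ and at $\alpha=xd\log d\cdot2^{-d}$.
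\end{cor}

So the liquid formula breaks down by density $(\frac12+o_d(1))\alpha_K$. In the grand canonical model the breakdown is large. At fugacity $d^{d/2}$ the liquid would have density $(\frac12+o_d(1))d\log d\cdot2^{-d}$, while the true density is greater by a factor of at least $d^{1-o_d(1)}$.

\begin{theorem}\label{thm:density}
For all $\lam\ge d^{d/2}$,
\[
\liminf_{n\to\infty}\alpha_{B_n}(\lam)\ge d^{\,2-o_d(1)}\cdot2^{-d}\,.
\]
If $\eps\in(0,\frac12)$ is fixed and $\lam\ge d^{(1/2+\eps)d}$, then the left side is at least $\eps\alpha_1$.
\end{theorem}

Next we show that typical dense packings are ordered, whatever their structure may be. Let $(X_1,\dots,X_k)$ be a uniformly random ordered packing of $k=\lfloor\alpha n\rfloor$ centers in $B_n$. Given $\delta\in(0,1)$, choose $J$ uniformly from $\{0,\dots,\lceil\delta k\rceil-1\}$ and reveal $X_1,\dots,X_J$. Let $Y,Y'$ be independent samples from the conditional law of $X_{J+1}$, and define the \emph{overlap ratio}
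\[
Q_d(\alpha,\delta)=\limsup_{n\to\infty}\frac{n}{2^d}\,\pr\big[|Y-Y'|\le2r_d\big]\,.
\]
This is normalized so that independent uniform points would give the value $1$. If it is small, then the revealed spheres confine the others to positions that are nearly compatible with each other, as in a solid.

\begin{theorem}\label{thm:order}
For all $\alpha\le\alpha_1$ and $\delta\in(0,1)$,
\[
Q_d(\alpha,\delta)\le(1+o_d(1))\frac{d\log d}{2\delta(1-\delta)\,2^d\alpha}\,.
\]
In particular, $Q_d(\alpha_1,\,d^{-1}\log^2d)=O(1/\log d)$.
\end{theorem}

Our last result concerns a fixed dimension. A \emph{Gibbs measure} on an unbounded region $S$ is a random packing with centers in $S$ whose conditional law in each bounded set, given the centers outside that set, is the hard sphere model on the part that those centers leave available. Following~\cite{BMP}, we say there is a phase transition if there is more than one Gibbs measure at some fugacity. It is shown in~\cite{GJMPPS} that strong spatial mixing holds for all activity functions bounded by $\lam$, and hence that every region has a unique Gibbs measure, when $\lam<\lam_{\mathrm{spec}}=(e/8+o_d(1))^{d/2}$.

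\begin{theorem}\label{thm:transition}
For every $\eps\in(0,1)$ there is $d_0$ such that the following holds for $d\ge d_0$ and $\lam\ge(2-\eps)^{-d/2}$. There is a set $S\subset\R^d$, invariant under a lattice of translations of rank $2$, on which the hard sphere model at fugacity $\lam$ has at least two Gibbs measures.
\end{theorem}

Thus if $\lam^*$ is the supremum of the fugacities below which every region has a unique Gibbs measure, then
\[
\Big(\frac{1-\log2}{2}-o_d(1)\Big)d\ \le\ \log(2^d\lam^*)\ \le\ \Big(\frac{\log2}{2}+o_d(1)\Big)d\,.
\]
In terms of the predicted liquid density, the order $d\cdot2^{-d}$ reached in~\cite{GJMPPS} is therefore optimal for any result that holds on all regions, and the constant is within a factor $2.3$ of optimal.

\section{A dense lattice with few short vectors}\label{sec:lattice}

\begin{prop}\label{prop:lattice}
There are an absolute constant $c_0>0$ and a lattice $L\subset\R^d$ such that $|v|\ge1$ for all nonzero $v\in L$,
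\[
\frac{\omega_d}{\covol(L)}\ge c_0d^2\,,\qquad\text{and}\qquad\sum_{v\in L\setminus\{0\}}|v|^{-2d}\le20d^2\,.
\]
\end{prop}

Without the last inequality this is Klartag's theorem~\cite{Klartag}, and the process below is his. We give the whole argument because the last inequality must hold for the same lattice as the other two.

\begin{proof}
Let $\Lambda$ be a Haar random lattice of covolume $4\omega_d$. By Siegel's mean value theorem~\cite{Siegel}, the expected number of nonzero vectors of $\Lambda$ of length at most $r$ is $r^d/4$. So the event $\mathcal G$ that there are none of length at most $1$ has probability at least $3/4$. Set
\[
T=16d^{-2}\log d\,,\qquad\kappa=d^{-1/3}\,.
\]

For a symmetric matrix $A$ write $A[v]=\langle Av,v\rangle$. Give the space of symmetric matrices the Hilbert--Schmidt inner product, and let $W_t$ be a standard Brownian motion in this space, independent of $\Lambda$. On $\mathcal G$ define $A_0=I$ and
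\[
dA_t=\pi_t(dW_t)\,,
\]
where $\pi_t$ is the orthogonal projection onto
\[
F_t=\{B:B[v]=0\text{ for all }v\in C_t\}\,,\qquad C_t=\{v\in\Lambda:A_t[v]=1\}\,.
\]
We stop the process at the first time $\tau$ at which $\|A_t-I\|_{\mathrm{op}}=\kappa$. To construct it, keep the projection fixed until a new vector enters $C_t$, and then update it. Vectors never leave $C_t$, and only finitely many can enter, so there are finitely many updates. By continuity, $A_t[v]\ge1$ for all $t$ and all nonzero $v\in\Lambda$.

Condition on $\Lambda$. For a unit vector $x$, the process $A_t[x]-1$ is a continuous martingale with quadratic variation at most $t$. Representing it as a time-changed Brownian motion and using the reflection principle gives
\begin{equation}\label{eq:tail}
\pr\big[A_t[x]\le1-y\big]\le\pr\big[\sqrt t\,|G|\ge y\big]\,,\qquad
\pr\Big[\sup_{t\le T}|A_t[x]-1|\ge y\Big]\le2e^{-y^2/2T}\,,
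\end{equation}
where $G$ is a standard normal variable. Apply the second bound with $y=\kappa/2$ to a $1/4$-net of the unit sphere of size at most $9^d$. We find
\[
\pr[\mathcal G,\ \tau\le T]\le2\cdot9^de^{-\kappa^2/8T}=o_d(1)\,.
\]

Let $N_t(\rho)$ be the number of nonzero $v\in\Lambda$ with $A_t[v]\le\rho^2$. We claim that for $t\le T$ and $\rho\ge1$,
\begin{equation}\label{eq:count}
\E[\1_{\mathcal G}N_t(\rho)]\le\rho^de^{d^2t/8}\,.
\end{equation}
Put $U=\min\{\kappa,\sqrt t\,|G|\}$. Since $A_t[x]\ge1-\kappa$ for every unit vector $x$, the first bound in \eqref{eq:tail} shows that a given $v\in\Lambda$ is counted with probability at most
\[
\pr\big[U\ge1-\rho^2/|v|^2\big]=\pr\big[|v|\le\rho(1-U)^{-1/2}\big]\,.
\]
Now average over $\Lambda$, and use $-\log(1-U)\le(1+\kappa)U$. This gives
\[
\E[\1_{\mathcal G}N_t(\rho)]\le\frac{\rho^d}{4}\,\E(1-U)^{-d/2}\le\frac{\rho^d}{2}\,e^{(1+\kappa)^2d^2t/8}\,.
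\]
As $\kappa d^2T=o_d(1)$, the claim follows.

We draw two conclusions from \eqref{eq:count} and $e^{d^2T/8}=d^2$. First, $|C_t|\le N_t(1)$, so
\[
\E\Big[\1_{\mathcal G}\int_0^T|C_t|\,dt\Big]\le8\,.
\]
Second,
\[
\E\Big[\1_{\mathcal G}\sum_{v\ne0}A_T[v]^{-d}\Big]=\int_1^\infty\E[\1_{\mathcal G}N_T(\rho)]\,2d\,\rho^{-2d-1}\,d\rho\le2d^2\,.
\]

It remains to bound the determinant. If $E_1,E_2,\dots$ is an orthonormal basis of $F_t$, then It\^o's formula gives, for $t<\tau$,
\[
d\log\det A_t=dM_t-\frac12\sum_i\big\|A_t^{-1/2}E_iA_t^{-1/2}\big\|_{\mathrm{HS}}^2\,dt\,,\qquad dM_t=\langle A_t^{-1},dA_t\rangle\,.
\]
Each term of the sum is at least $(1+\kappa)^{-2}$, and there are at least $d^2/2-|C_t|$ terms. The martingale $M$ satisfies $\E[\1_{\mathcal G}M_T^2]\le4dT=o_d(1)$.

By Markov's inequality, with probability at least $\frac34-\frac2{10}-o_d(1)>0$ the event $\mathcal G$ occurs and
\[
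\tau>T\,,\qquad M_T\le1\,,\qquad\int_0^T|C_t|\,dt\le80\,,\qquad\sum_{v\ne0}A_T[v]^{-d}\le20d^2\,.
\]
For such an outcome,
\[
\log\det A_T\le41-\frac{4\log d}{(1+\kappa)^2}\le42-4\log d\,.
\]
The lattice $L=A_T^{1/2}\Lambda$ then has the required properties, with $c_0=e^{-21}/4$.
\end{proof}

\section{Lower bounds on the entropy density and the expected packing density}\label{sec:entropy}

We fix $c_1=c_0/4$. We will shrink the spheres of the lattice packing slightly and move each center at random within a ball, which we call its \emph{cage}. The cages are too large to guarantee a packing. However, a random displacement is nearly orthogonal to any given direction, and Proposition~\ref{prop:lattice} says that few directions matter.

We use the Lov\'asz Local Lemma in the following form~\cite[Lemma 5.1.1]{AS}. If events $E_i$ with a given dependency graph and numbers $x_i\in[0,1)$ satisfy $\pr[E_i]\le x_i\prod_{j\sim i}(1-x_j)$ for all $i$, then with probability at least $\prod_i(1-x_i)$ none of the events occurs.

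\begin{prop}\label{prop:cages}
Let $1\le\gamma\le\log d$ and $s=\gamma/(4\sqrt{d\log d})$. For all large $n$ and $k=\lfloor\alpha_\gamma n\rfloor$,
\[
\hat Z_{B_n}(k)\ge\big((2s)^d/e\big)^k\,.
\]
\end{prop}

\begin{proof}
Let $L$ be given by Proposition~\ref{prop:lattice} and let $\beta=2r_d/(1-\gamma/d)$. Since $\omega_dr_d^d=1$, the number of points of $\beta L$ per unit volume is at least
\[
c_0d^2\cdot2^{-d}(1-\gamma/d)^d\ge2\alpha_\gamma\,.
\]
So for large $n$ there is a set $P$ of $k$ points of $L$ such that the balls of radius $\beta s$ around the points of $\beta P$ lie in $B_n$. These cages are disjoint, and each has volume at least $(2s)^d$.

Let $\xi_x$, $x\in P$, be independent and uniform in the ball of radius $s$. It is enough to show that the points $\beta(x+\xi_x)$ form a packing with probability at least $e^{-k}$.

For distinct $x,y\in P$ put $v=x-y$, and let $p_{xy}$ be the probability of the event $|v+\xi_x-\xi_y|\le1-\gamma/d$. This event implies
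\[
\langle\xi_y-\xi_x,\,v/|v|\rangle\ge|v|-1+\gamma/d\,.
\]
For a unit vector $w$ we have $\E\langle\xi_x,w\rangle^{2j}\le(2j-1)!!\,(s^2/d)^j$, and hence $\E e^{u\langle\xi_x,w\rangle}\le e^{u^2s^2/2d}$. Take $u=4d\log d/\gamma\ge4d$. Then $u^2s^2/d=\log d$ and $u\gamma/d=4\log d$, so
\[
p_{xy}\le d^{-3}e^{-u(|v|-1)}\le d^{-3}|v|^{-2d}\,.
\]
Proposition~\ref{prop:lattice} now gives $\sum_yp_{xy}\le20/d$ for every $x$.

The event for a pair is independent of the events for all pairs disjoint from it. Give the pair $\{x,y\}$ the weight $2p_{xy}$. The total weight of the pairs that meet a given pair is at most $80/d\le1/2$, so the Local Lemma applies. The probability of a packing is therefore at least
\[
\prod_{\{x,y\}}(1-2p_{xy})\ge e^{-40k/d}\ge e^{-k}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
By Proposition~\ref{prop:cages} and $k!\ge(k/e)^k$,
\[
f_d(\alpha_\gamma)\ge d\log s+\log(2^d\alpha_\gamma)-2\ge d\log s\,,
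\]
because $2^d\alpha_\gamma\ge c_1d$. This is the stated bound at $\alpha=\alpha_\gamma$, and $f_d$ is non-increasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $\lam>2^{-d}$. We integrate \eqref{eq:density} from $2^{-d}$ to $\lam$ and use the monotonicity of $\alpha_{B_n}$ to get
\[
\frac1n\log Z_{B_n}(\lam)\le2^{-d}+\alpha_{B_n}(\lam)\log(2^d\lam)\,.
\]
On the other hand $Z_{B_n}(\lam)\ge\lam^k\hat Z_{B_n}(k)$, so Proposition~\ref{prop:cages} gives
\begin{equation}\label{eq:general}
\liminf_{n\to\infty}\alpha_{B_n}(\lam)\ge\frac{\alpha_\gamma\log\big(\lam(2s)^d/e\big)-2^{-d}}{\log(2^d\lam)}\,.
\end{equation}

For $\lam=d^{d/2}$ take $\gamma=(\log d)^{2/3}$. Then $\lam(2s)^d=\big((\log d)^{1/3}/4\big)^{d/2}\ge e^{d+1}$. The right side of \eqref{eq:general} is thus at least $\alpha_\gamma/\log d=d^{\,2-o_d(1)}\cdot2^{-d}$.

For $\lam=d^{(1/2+\eps)d}$ take $\gamma=1$. The right side of \eqref{eq:general} is then
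\[
\Big(\frac{\eps}{1/2+\eps}-o_d(1)\Big)\alpha_1\ge\eps\alpha_1\,.
\]
Both bounds extend to larger $\lam$ by monotonicity.
\end{proof}

Corollary~\ref{cor:liquid} follows from Theorem~\ref{thm:entropy} and the next lemma with $M=\frac12d\log d$.

\begin{lemma}\label{lem:concave}
Suppose that along a sequence of dimensions $d\le M\le d\log d$ and $f_d(\alpha_1)\ge-(1+o_d(1))M$. Then for fixed $y>1$, the formula \eqref{eq:liquid} cannot hold along this sequence both at $\alpha=M2^{-d}$ and at $\alpha=yM2^{-d}$.
\end{lemma}

\begin{proof}
The function $\Sigma(\varphi)=\varphi f_d(2^{-d}\varphi)-\varphi\log\varphi$ is concave. If \eqref{eq:liquid} holds at both densities, then the chord of $\Sigma$ between $M$ and $yM$ has slope $-(\frac{1+y}2+o_d(1))M$. Let $\varphi_1=2^d\alpha_1$. Since $\Sigma(yM)<0$, concavity gives
\[
\Sigma(\varphi_1)\le-\Big(\frac{1+y}2+o_d(1)\Big)M(\varphi_1-yM)\,.
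\]
We have $M=o(\varphi_1)$ and $\log\varphi_1=o(M)$. Dividing by $\varphi_1$ therefore yields $f_d(\alpha_1)\le-(\frac{1+y}2+o_d(1))M$, a contradiction.
\end{proof}

\subsection{Comparison with the cell model, and the role of $\theta(d)$}

In the cell model~\cite{Lowen,JJP} the cages are small enough that every choice of positions is a packing. Applied to Klartag's lattice, it allows cages of radius about $1/d$ in place of $s\approx1/\sqrt d$, and gives $f_d(\alpha_1)\ge-(1+o_d(1))d\log d$. Lemma~\ref{lem:concave} then rules out the liquid formula only beyond $\alpha_K$, where it is predicted to fail anyway. The factor $2$ gained in Theorem~\ref{thm:entropy} is what shows that the liquid ends first.

One would like to know that the liquid formula does hold up to $\frac12\alpha_K$. Proving this would settle the exponential order of $\theta(d)$, as the following observation shows. It is a converse to the remark in~\cite{JJP} that relates early crystallization to exponentially better packings.

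Suppose that $\theta(d)>e^{\eta d}2^{-d}$ along a sequence of dimensions, where $\eta\in(0,1)$ is fixed. Take a packing of at least this density, scaled so that its spheres have diameter $1$. Shrink the diameters to $1-\eta/4$, and give each center an open cage of radius $\eta/8$. The density is still at least $e^{\eta d/2}2^{-d}$, and every choice of positions is a packing. As in the proof of Theorem~\ref{thm:entropy}, we get $f_d(\alpha_1)\ge-d\log(8/\eta)$. By Lemma~\ref{lem:concave}, the liquid formula then breaks down at density $O(d\cdot2^{-d})$.

\section{Order in typical packings}\label{sec:pinning}

Theorem~\ref{thm:order} is immediate from Theorem~\ref{thm:entropy} and the following inequality. Its proof uses the chain rule in the manner of the pinning lemmas of Montanari~\cite{Montanari} and of Raghavendra and Tan~\cite{RT}.

\begin{prop}\label{prop:pinning}
For all $\alpha\in(0,\theta(d))$ and $\delta\in(0,1)$,
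\[
Q_d(\alpha,\delta)\le\frac{-f_d(\alpha)}{\delta(1-\delta)\,2^d\alpha}\,.
\]
\end{prop}

\begin{proof}
For $0\le j<k$ let $h_j$ be the conditional differential entropy of $X_{j+1}$ given $X_1,\dots,X_j$. Then $h_j\le\log n$, and by the chain rule $\sum_jh_j=\log(k!\,\hat Z_{B_n}(k))$. Let $q_j$ be the probability that $|Y-Y'|\le2r_d$ given $J=j$.

Fix $j\le k-2$. By exchangeability, $h_j-h_{j+1}$ is the mutual information of $X_{j+1}$ and $X_{j+2}$ given $X_1,\dots,X_j$. Condition on a value of $X_1,\dots,X_j$, and let $q$ be the probability of an overlap under the product of the two conditional marginals. Under the true joint law an overlap is impossible. The relative entropy of the joint law with respect to the product is therefore at least $-\log(1-q)\ge q$. Averaging gives
\[
h_j-h_{j+1}\ge q_j\,.
\]
Hence $\log n-h_i\ge\sum_{j<i}q_j$ for every $i$. Summing over $i$, and writing $m=\lceil\delta k\rceil$, we obtain
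\[
-\log\frac{\hat Z_{B_n}(k)}{n^k/k!}\ge\sum_{j=0}^{k-2}(k-1-j)\,q_j\ge(k-m)\,m\cdot\pr\big[|Y-Y'|\le2r_d\big]\,.
\]
Now divide by $k$ and let $n\to\infty$.
\end{proof}

If $2^{-d}nq_j=1$ for all $j$, then the first inequality in the last display is an equality to leading order precisely when \eqref{eq:liquid} holds. In this sense the overlap ratio measures the departure from the liquid.

\section{A phase transition at exponentially small fugacity}\label{sec:transition}

In this section we prove Theorem~\ref{thm:transition}. We measure lengths in units of $2r_d$, so that two centers overlap when their distance is at most $1$, and a ball of radius $a$ has volume $(2a)^d$.

A set in which all pairs of points overlap has volume at most $1$. A ball of radius slightly below $1/\sqrt2$ has volume nearly $2^{d/2}$, and almost all pairs of its points overlap. We use such sets as the sites of an approximate hard-core model on $\Z^2$. We then adapt Dobrushin's Peierls argument~\cite{Dobrushin} to allow for the exceptional pairs.

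\subsection{The region}

Fix $0<\ell<1/10$ with $3\ell^2<\eps$, and put $a^2=\frac12-\frac34\ell^2$ and $\eta=\ell^2/100$. For $0<b\le\eta$ and $u\in\Z^2$ define the \emph{cell}
\[
C_u=\big(\ell u+[0,b]^2\big)\times\big\{y\in\R^{d-2}:a^2-\eta\le|y|^2\le a^2\big\}\,,
\]
and let $S=\bigcup_uC_u$. When $b=\eta$ a cell has volume at least $(2a)^d=(2-3\ell^2)^{d/2}$, because $\omega_{d-2}/\omega_d=d/2\pi$. So given any constant $z$, for large $d$ and $\lam\ge(2-\eps)^{-d/2}$ we can choose $b$ so that $\lam\vol(C_u)=z$. We will take $z$ large in terms of $\ell$, and then $d$ large.

Call two points $(x,y)$ and $(x',y')$ of $S$ \emph{aligned} if $|\langle y,y'\rangle|>\ell^2/10$. Fix an even integer $R$ with $(R-1)\ell\ge2$.

\begin{lemma}\label{lem:cells}
The cells have the following properties.
\begin{enumerate}
\item Two points of $C_u$ and $C_{u'}$ that are not aligned overlap if and only if $|u-u'|\le1$.
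\item Points of $C_u$ and $C_{u'}$ never overlap if $\|u-u'\|_\infty\ge R-1$.
\item A packing has at most $1+\ell^{-2}$ centers in each cell.
\item The fraction of a cell that is aligned with any given point is $o_d(1)$, uniformly in the point.
\end{enumerate}
\end{lemma}

\begin{proof}
For points that are not aligned we have $1-1.72\ell^2\le|y-y'|^2\le1-1.3\ell^2$. Also $|x-x'|^2\le1.01\ell^2$ if $|u-u'|\le1$, and $|x-x'|^2\ge1.99\ell^2$ otherwise. This proves (1). In (2) we have $|x-x'|>1$.

Two centers of a packing in the same cell satisfy $\langle y,y'\rangle\le-\ell^2/2$. If there are $m$ of them, then $0\le|\sum y|^2\le m/2-m(m-1)\ell^2/2$, which gives (3). Finally, (4) is concentration of measure on the sphere.
\end{proof}

Partition $\Z^2$ into $R\times R$ \emph{blocks}. Call a site even or odd according to the parity of its coordinate sum. A configuration is \emph{even} on a set of sites if each even site of the set has exactly one center in its cell and each odd site has none. We define \emph{odd} symmetrically, and \emph{pure} means even or odd. The \emph{weight} of a set of configurations is its contribution to the partition function.

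\begin{lemma}\label{lem:weights}
Let $D$ be a block, or the union of two blocks that share a side. The packings in the cells of $D$ that are not pure on $D$ have weight at most $\zeta z^{|D|/2}$, where $\zeta=4^{R^2}/z+o_d(1)$. If $\zeta\le1$, then all packings in the cells of $D$ together have weight at most $3z^{|D|/2}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cells}(4), the configurations that contain an aligned pair have weight at most $o_d(1)\cdot(z|D|)^2e^{z|D|}=o_d(1)$. By Lemma~\ref{lem:cells}(1), any other packing has one center at each site of an independent set of the grid $D$, and no others. This grid has a Hamilton cycle, so every independent set other than the two parity classes has fewer than $|D|/2$ sites. These sets contribute at most $2^{|D|}z^{|D|/2-1}$. The pure configurations contribute at most $2z^{|D|/2}$.
\end{proof}

\subsection{The Peierls argument}

\begin{proof}[Proof of Theorem~\ref{thm:transition}]
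Let $V$ be a large square of blocks around the origin. Consider the hard sphere model on the cells of $V$, conditioned to be even on the two outermost layers of blocks, and let $Z$ be its total weight. We regard the blocks outside $V$ as even. We will show that the block containing the origin is even with probability at least $3/4$.

Two blocks are \emph{adjacent} if they share a side or a corner, and connectivity of sets of blocks refers to this relation. A block is \emph{correct} if the configuration is pure on the union of the block and its eight neighbors. A \emph{contour} is a connected component of the set of incorrect blocks.

Let $\Gamma$ be a contour. In each component of its complement, the blocks adjacent to $\Gamma$ are correct and form a connected set, so they are all even or all odd; see~\cite[Section 7.2]{FV}. We call this the \emph{type} of the component. If the block containing the origin is not even, then some contour whose unbounded component has even type contains or surrounds that block.

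Fix such a set $\Gamma$ of $m$ blocks together with the types of its components, and let $\mathcal E$ be the event that $\Gamma$ is a contour with these types. Let $W$ be the weight of the packings on the cells of $V\setminus\Gamma$ that satisfy the boundary condition and have the prescribed parity on each block adjacent to $\Gamma$.

We first bound the weight of $\mathcal E$ from above. Choose at least $m/25$ blocks of $\Gamma$ whose $3\times3$ neighborhoods are disjoint. On $\mathcal E$, each of these neighborhoods contains two blocks that share a side and whose union is not pure, and there are $12$ possible positions for this pair. Both blocks of the pair are incorrect, so they lie in $\Gamma$. We apply Lemma~\ref{lem:weights} to these pairs and to each remaining block of $\Gamma$, and ignore all other constraints that involve $\Gamma$. For $\zeta\le1$ this shows that $\mathcal E$ has weight at most
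\begin{equation}\label{eq:upper}
W\cdot36^m\zeta^{m/25}z^{mR^2/2}\,.
\end{equation}

Next we bound $Z$ from below. Take a packing counted by $W$, and translate each component of odd type, with its centers, by one site in the first coordinate direction. By Lemma~\ref{lem:cells}(2), different components do not interact before or after the translation. So this operation preserves weight and produces a packing.

Let $\Gamma'$ be the set of sites not covered by the components after the translation. Each component of odd type is a finite union of blocks and so has equally many even and odd sites. Hence $\Gamma'$ has exactly $mR^2/2$ even sites. Every odd site next to a site of $\Gamma'$ is empty: it lies either in $\Gamma'$ or in a boundary block of a component, and the boundary blocks now all carry the even pattern.

Add one center to the cell of each even site of $\Gamma'$ in turn, choosing it to be aligned with none of the centers already present within $R$ sites. By Lemma~\ref{lem:cells}(3) and (4), at least half of the cell is available at each step. By Lemma~\ref{lem:cells}(1) and (2), the result is a packing. It satisfies the boundary condition, because the translated components meet only blocks that were odd or belonged to those components. Therefore
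\begin{equation}\label{eq:lower}
Z\ge W\cdot(z/2)^{mR^2/2}\,.
\end{equation}

Together, \eqref{eq:upper} and \eqref{eq:lower} give
\[
\pr[\mathcal E]\le\big(36\cdot2^{R^2/2}\zeta^{1/25}\big)^m\,.
\]
The number of ways to choose a connected set of $m$ blocks that contains or surrounds the origin, together with the types of its components, is at most $C^m$ for an absolute constant $C$. Taking $z$ large and then $d$ large makes $\zeta$ as small as we like. The sum over all these choices is then at most $1/4$, uniformly in $V$.

Now let $V$ increase to $\Z^2$. On each bounded set our measures have uniformly bounded densities with respect to a Poisson process, so a subsequence converges on all bounded local functions. The interaction has finite range, so the limit is a Gibbs measure on $S$. Under it, the block containing the origin is even with probability at least $3/4$. Exchanging the two parities gives a Gibbs measure under which this block is odd with probability at least $3/4$. These two measures are distinct.
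\end{proof}

\end{document}
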